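\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb Z}

\title{A short proof that complements of $k$-parabolic arrangements are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Severs and White proved that the complement of the real $k$-parabolic arrangement of a finite Coxeter group is homotopy equivalent to a minimal CW complex, and they determined its homology. We give a short, self-contained proof that is uniform in the group and in $k$. It uses no shellability and computes no incidence numbers. The main point is that each critical cell is detected by a map to a sphere, given by projecting one face of the permutahedron onto a factor.
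\end{abstract}

\maketitle

\section{The theorem and its history}

Let $W$ be a finite reflection group of rank $n$ acting on $V=\mathbb R^n$. Let $S$ be its set of simple reflections, $\ell$ its length function, and $\Des(w)=\{s\in S:\ell(ws)<\ell(w)\}$. We regard subsets of $S$ as induced subgraphs of the Coxeter graph, which is a forest. For $I\subseteq S$, let $W_I=\langle I\rangle$, let $N[I]$ be $I$ together with all its neighbours, and write $I+x$ for $I\cup\{x\}$.

Fix $k\ge3$ and put
\[ r=k-2. \]
The \emph{$k$-parabolic subgroups} of $W$ are the conjugates of the groups $W_J$ with $J$ connected and $|J|=r+1$. Their fixed subspaces form the \emph{$k$-parabolic arrangement} \cite{BSW}. Let $M$ be its complement in $V$.

Fix any linear order on $S$ in which \emph{every vertex has at most one larger neighbour}. To get one, root each tree and put every vertex before its parent. These are the tree-compatible orders of \cite{SW}. For $T\subseteq A\subseteq S$, call $T$ \emph{critical in $A$} if
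\begin{itemize}
\item[(C1)] every component of $T$ has exactly $r$ vertices;
\item[(C2)] $A\subseteq N[T]$;
\item[(C3)] every component $C$ of $T$ has a \emph{witness}: a vertex of $A\setminus T$ that is smaller than all vertices of $C$, is adjacent to $C$, and is adjacent to no other component of $T$.
\end{itemize}
A \emph{critical pair} is a pair $(w,T)$ with $w\in W$ and $T$ critical in $\Des(w)$.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item $M$ is homotopy equivalent to a CW complex that has one cell of dimension $|T|$ for each critical pair $(w,T)$ and whose cellular boundary maps are all zero. In particular, this complex is minimal: its number of $d$-cells is the $d$th Betti number of $M$.
\item $H_d(M;\Z)$ is free, and is zero unless $d=t(k-2)$ for an integer $t\ge0$. In that case its rank is the number of critical pairs $(w,T)$ in which $T$ has $t$ components.
\item $H_{t(k-2)}(M;\Z)\neq0$ if and only if some subset of $S$ has exactly $t$ components, each with $k-1$ vertices. This forces $t\le(n+c)/k$, where $c$ is the number of irreducible factors of $W$.
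\end{enumerate}
\end{mainthm}

These are Theorems 1.2--1.4 of Severs and White \cite{SW}, for every finite $W$ and every tree-compatible order, with one correction. The arXiv version of \cite{SW} gives the range of $t$ as $t\le n/k$. That bound fails for $W=A_5$ and $k=3$, where $H_2(M)\ne0$ by (3) or by \cite{BW}. Part (3) gives the exact range, so it implies the printed bound whenever that bound is true.

\subsection*{Previous work}
The homology of the $k$-equal arrangement (type $A$) was found by Bj\"orner and Welker \cite{BW}. Analogues of types $B$ and $D$ were treated by Bj\"orner and Sagan \cite{BS} and by Feichtner and Kozlov \cite{FK}. In type $A$ there are also geometric treatments by Baryshnikov \cite{Bar} and by Dobrinskaya and Turchin \cite{DT}, and Morse-theoretic treatments with explicit cycles by Alpert \cite{Alp} and by Alpert and Manin \cite{AM}.

To my knowledge, the only proof in the literature for general $W$ is that of \cite{SW}. It replaces $M$ by a subcomplex of the permutahedron and groups the faces by their longest vertex. It then shells the $r$-independence complexes of forests, classifies their spanning facets, and converts the shellings into a Morse matching described by an algorithm. For $k>3$ minimality follows from the gaps between the dimensions of the critical cells. For $k=3$ it requires Forman's boundary formula and an intricate sign-reversing involution on gradient paths \cite[\S7]{SW}.

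The homology could also be obtained by combining Davis's decomposition theorem for reflection group actions \cite{Dav87} with the later computation of $r$-independence complexes of chordal graphs by Deshpande, Shukla and Singh \cite{DSS}. That route rests on both theorems. It also still needs a cell structure when $k=3$, since $M$ is then not simply connected in general.

\subsection*{What is new}
The contribution of this note is the proof, which assumes only textbook facts. We keep the polyhedral model and the grouping by longest vertex from \cite{SW}, and prove what we need about them. The rest of their argument is replaced by two short lemmas.
\begin{itemize}
\item Lemma~\ref{list} replaces the shelling, the classification of facets and the matching algorithm \cite[\S\S3--5]{SW} by a single induction on a leaf. Its recursion is the one behind the wedge decomposition in \cite{DSS}.
\item Lemma~\ref{extend}, the main new step, replaces \cite[\S7]{SW}. It shows that the map collapsing everything before a critical cell extends to the whole complex. This gives minimality for all $k$ at once. In type $A$, the related idea of describing cohomology classes by pieces of linear subspaces appears in \cite{Bar,DT}.
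\end{itemize}

\section{The polyhedral model}

Choose $p$ in the open fundamental chamber, and let $P=\conv(Wp)$ be the permutahedron. We use the following standard facts; see \cite[Chapters 1--2]{Hum}, \cite[\S\S2.3--2.4]{BB} and \cite[\S7.3]{Dav}.
\begin{itemize}
\item[(F1)] The nonempty faces of $P$ are the polytopes $F(w,I)=\conv(wW_Ip)$, of dimension $|I|$. They correspond bijectively to the cosets $wW_I$, ordered by inclusion. The relatively open cones into which the reflecting hyperplanes cut $V$ correspond to the same cosets, in the reverse order. Points of the cone $wW_I$ have stabilizer $wW_Iw^{-1}$.
\item[(F2)] If $I\cap\Des(w)=\emptyset$, then $\ell(wu)=\ell(w)+\ell(u)$ for all $u\in W_I$. Every coset $wW_I$ has a unique longest element, and this element is $w$ if and only if $I\subseteq\Des(w)$.
\end{itemize}

Suppose that $T,R\subseteq S$ are disjoint and no edge joins them. Their simple roots span orthogonal subspaces, so $W_{T\cup R}=W_T\times W_R$, and $aup-p=(ap-p)+(up-p)$ for $a\in W_T$ and $u\in W_R$. This gives an orthogonal product decomposition
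\begin{equation}\label{product}
F(w,T\cup R)\cong F(w,T)\times F(w,R).
\end{equation}
Its \emph{slices} $F(w,T)\times\{\text{vertex}\}$ are the faces $F(wu,T)$ with $u\in W_R$.

Call $I\subseteq S$ \emph{small} if each of its components has at most $r$ vertices. Subsets of small sets are small, so the faces $F(w,I)$ with $I$ small form a subcomplex $X$ of $P$. It is called $\mathit{Perm}_k(W)$ in \cite{SW}.

\begin{lemma}\label{model}
$M$ is homotopy equivalent to $X$.
\end{lemma}

\begin{proof}
We first show that $W_I$ contains a $k$-parabolic subgroup if and only if $I$ is not small. If $I$ is not small, it has a connected subset of size $r+1$. Conversely, a $k$-parabolic subgroup inside $W_I$ supplies $r+1$ linearly independent roots of $W_I$ whose non-orthogonality graph is connected. The root system of $W_I$ is the orthogonal union of those of the components of $I$. So these roots all belong to one component, which therefore has more than $r$ vertices.

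By (F1), $M$ is thus the union of the cones $wW_I$ with $I$ small. If $S$ is small, then $M=V$ and $X=P$. Otherwise $0\notin M$, and $M$ deformation retracts onto its intersection with the unit sphere. The cones triangulate the sphere. In the barycentric subdivision, each simplex is the join of a face whose vertices are small cosets and a face whose vertices are not. The latter face is exactly the part outside $M$. Pushing away from it along the join lines deformation retracts $M$ onto the order complex of the small cosets, which is the barycentric subdivision of $X$.
\end{proof}

\section{Listing the faces}

\begin{lemma}\label{list}
For each $A\subseteq S$, the small subsets of $A$ can be listed so that every set comes after its proper subsets, and so that the list splits into consecutive blocks of two kinds: pairs $I,\,I+x$, and single sets. The single sets are exactly the sets critical in $A$.
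\end{lemma}

\begin{proof}
We use induction on $|A|$. If $A=\emptyset$, the list is the single set $\emptyset$, which is critical. Otherwise let $x=\min A$. It has at most one neighbour in $A$.

Begin the list with all pairs $I,\,I+x$ such that $x\notin I\subseteq A$ and $I+x$ is small, in order of increasing $|I|$. So far every set comes after its proper subsets. Since $x$ has at most one neighbour in $A$, a small subset is still unlisted exactly when it omits $x$ and has a component of size $r$ adjacent to $x$. The unlisted sets are therefore those of the form
\begin{equation}\label{split}
C\cup I',\qquad I'\text{ a small subset of }A_C:=A\setminus N[C],
\end{equation}
where $C\subseteq A\setminus\{x\}$ is a connected set of size $r$ adjacent to $x$. This expression is unique. For each such $C$ in turn, append the list for $A_C$, with $C$ added to every term. A proper subset of $C\cup I'$ that contains $C$ comes earlier by induction. One that does not contain $C$ is among the initial pairs. So the list is ordered as required.

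Its single sets are the sets $C\cup I'$ with $I'$ critical in $A_C$. Now a set critical in $A$ omits $x$ by (C3), so it has the form \eqref{split} by (C1) and (C2). For a set of that form, $x$ is a witness for $C$. Conditions (C1) and (C2) hold for $C\cup I'$ in $A$ exactly when they hold for $I'$ in $A_C$. The components of $I'$ have the same witnesses in both settings, since a witness in $A$ must avoid $N[C]$. Hence $C\cup I'$ is critical in $A$ if and only if $I'$ is critical in $A_C$.
\end{proof}

Now run through the elements $w\in W$ in order of increasing length, breaking ties arbitrarily. For each $w$, list the faces $F(w,I)$ with $I\subseteq\Des(w)$ small, in the order given by Lemma~\ref{list}. By (F2), every face of $X$ appears exactly once, under the longest element of its coset. A proper face of a listed face $F(w,I)$ either is $F(w,J)$ with $J\subsetneq I$, or has a shorter longest element. In both cases it appears earlier. So the first $j$ blocks form a subcomplex $X_j$, and
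\[ \{p\}=X_1\subset X_2\subset\dots\subset X_m=X. \]
The point $X_1$ corresponds to $(1,\emptyset)$, which by (C2) is the only critical pair with $T$ empty. Each later step is of one of two kinds.
\begin{itemize}
\item It adds a polytope together with one of its facets. This is an elementary expansion, so $X_j$ deformation retracts onto $X_{j-1}$.
\item It attaches a single \emph{critical face} $e=F(w,T)$, where $(w,T)$ is a critical pair with $T\neq\emptyset$. Then $X_j/X_{j-1}=e/\partial e$ is a sphere of dimension $|T|$.
\end{itemize}

If a space is homotopy equivalent to a CW complex, then attaching a $d$-cell gives a space homotopy equivalent to that complex with one more $d$-cell (cellular approximation and \cite[Lemmas 3.6 and 3.7]{Mil}). Hence \emph{$X$ is homotopy equivalent to a CW complex $Y$ with one cell of dimension $|T|$ for each critical pair $(w,T)$.}

\section{Every critical face is detected by a map to a sphere}

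\begin{lemma}\label{extend}
Let $e=F(w,T)$ be the critical face attached at step $j$. Then the quotient map $X_j\to X_j/X_{j-1}=e/\partial e$ extends to a continuous map $f_e\colon X\to e/\partial e$.
\end{lemma}

\begin{proof}
Put $R=S\setminus N[T]$ and $Q=F(w,T\cup R)$. By \eqref{product}, $Q\cong e\times F(w,R)$. Define $f_e$ on $X\cap Q$ to be the projection $Q\to e\to e/\partial e$. Send the rest of $X$ to the base point $*$, the image of $\partial e$.

Let $G$ be a face of $X$ on which $f_e$ is not identically $*$. Then $G\cap Q$ is a face of $e\times F(w,R)$ that does not lie in $\partial e\times F(w,R)$, so it contains a slice $F(wu,T)$. Thus
\[ G=F(wu,I)\qquad\text{for some $u\in W_R$ and some small $I\supseteq T$.} \]

By (C1), the components of $T$ already have $r$ vertices, so the small set $I$ contains no vertex of $N[T]\setminus T$. Hence $I\subseteq T\cup R$, and $G\subseteq Q$. So on every closed face of $X$, the map $f_e$ is either constant or the projection. Therefore $f_e$ is continuous.

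By (C2), $R\cap\Des(w)=\emptyset$. If $u\ne1$, then $\ell(wu)>\ell(w)$ by (F2), so $G$ is listed after $e$. If $u=1$, then $G$ contains $e$. In neither case is $G$ a face of $X_{j-1}$. So $f_e$ sends $X_{j-1}$ to $*$, and on $e$ it is the quotient map.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of the Theorem]
For each critical face $e$, let $\phi_e\in H^{\dim e}(X;\Z)$ be the pullback under $f_e$ of a generator of $\widetilde H^*(e/\partial e)\cong\Z$. We show by induction on $j$ that the classes $\phi_e$ with $e\subseteq X_j$ restrict to a $\Z$-basis of $\widetilde H^*(X_j)$.

This holds for the point $X_1$, and an elementary expansion changes nothing. Suppose that step $j$ attaches $e$. By induction, every class on $X_{j-1}$ extends to $X$, and in particular to $X_j$. The long exact sequence of $(X_j,X_{j-1})$ therefore becomes
\[ 0\to\widetilde H^*(e/\partial e)\to\widetilde H^*(X_j)\to\widetilde H^*(X_{j-1})\to0. \]
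By Lemma~\ref{extend}, the generator on the left maps to the restriction of $\phi_e$. This completes the induction.

Thus, for every $d$, the rank of $H^d(Y)\cong H^d(X)$ equals the number of $d$-cells of $Y$. So all cellular boundary matrices of $Y$ have rank zero, and they vanish. With Lemma~\ref{model} this proves (1). Part (2) follows, because by (C1) a critical set with $t$ components has $tr$ elements.
\end{proof}

\begin{proof}[Proof of part (3)]
Let $(w,T)$ be a critical pair in which $T$ has $t$ components, and choose one witness for each component. The witnesses are distinct by (C3). No two are adjacent, because the only larger neighbour of a witness lies in $T$. Adding them to $T$ gives a set with $t$ components, each of size $k-1$.

Conversely, let $J$ be such a set. The least vertex of each component is a leaf, and deleting these leaves gives a set critical in $J$. Since $J$ is the descent set of the longest element of $W_J$, we obtain a critical pair with $t$ components. By (2), this proves the criterion.

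For the bound it suffices, by adding over the irreducible factors, to treat $c=1$. The Coxeter graph is then a path with at most one extra pendant vertex. Each component of $J$ has at least two vertices, so it meets the path. For each component, take the vertex of the path that follows its last vertex on the path. This exists for all but at most one component, and it gives at least $t-1$ distinct vertices outside $J$. So $t(k-1)+(t-1)\le n$, that is, $tk\le n+1$.
\end{proof}

\begin{example}
Let $W=A_3$ and $k=3$, with $S=\{1<2<3\}$. The descent sets $\{1,2\}$, $\{2,3\}$ and $\{1,2,3\}$ occur $3$, $3$ and $1$ times, and their critical sets are $\{2\}$, $\{3\}$ and $\{2\}$. No other nonempty descent set has a critical set. So $M$, which is $\mathbb R^3$ minus four lines through the origin, is homotopy equivalent to a wedge of seven circles. For $T=\{2\}$ we have $Q=e$. For $T=\{3\}$ the face $Q$ is a square, which $f_e$ projects onto its side $e$.
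\end{example}

\section{Two by-products}

The proof of the Theorem is complete. The maps $f_e$ also give information on the cohomology ring, which Severs and White asked about in \cite[\S8]{SW}. In type $A$, part (b) below is due to Baryshnikov \cite{Bar}; see also \cite{DT}.

\begin{corollary}
\textup{(a)} The suspension of $M$ is homotopy equivalent to a (possibly empty) wedge of spheres. \textup{(b)} The ring $H^*(M;\Z)$ is generated by $H^{k-2}(M;\Z)$.
\end{corollary}

\begin{proof}
(a) The classes $\phi_e$ form a basis of $\widetilde H^*(X)$. So the sum of the suspended maps $\Sigma f_e$ is a map $\Sigma X\to\bigvee_e\Sigma(e/\partial e)$ that induces an isomorphism on integral cohomology. Both sides are simply connected finite complexes, so it is a homotopy equivalence by Whitehead's theorem.

(b) Let $e=F(w,T)$ be a critical face, let $C_1,\dots,C_t$ be the components of $T$, and put $e_i=F(w,C_i)$. By \eqref{product}, $e/\partial e$ is the smash product of the $r$-spheres $e_i/\partial e_i$. The definition and continuity of $f_e$ used only (C1). The same construction therefore gives faces $Q_i$ and continuous maps $f_{e_i}\colon X\to e_i/\partial e_i$. Since $N[T]\setminus T=\bigcup_i(N[C_i]\setminus C_i)$ and $W_I\cap W_J=W_{I\cap J}$, we have $Q=\bigcap_iQ_i$. Hence
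\[ f_e(y)=f_{e_1}(y)\wedge\dots\wedge f_{e_t}(y)\qquad(y\in X), \]
because both sides are the projection on $Q$ and the base point off $Q$. So $\phi_e$ is, up to sign, a cup product of $t$ classes of degree $r$.
\end{proof}

\end{document}
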